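\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\I{\mathcal{I}}
\def\G{\mathcal{G}}
\def\R{\mathcal{R}}
\def\E{\mathbb{E}}
\def\Tree{\mathbb{T}}
\def\eps{\varepsilon}
\def\x{\mathbf{x}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\MC}{\operatorname{MaxCut}}

\title{A Short Proof of Inapproximability for the Hard-Core Model\\ above the Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hard-core partition function $Z_G(\lambda)$ counts the independent sets $\sigma$ of a graph $G$ with weights $\lambda^{|\sigma|}$. Unless NP$=$RP, it has no FPRAS on graphs of maximum degree $\Delta\ge3$ when $\lambda>\lambda_c(\Tree_\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. Sly proved this near the threshold, and Galanis, Ge, \v{S}tefankovi\v{c}, Vigoda and Yang proved it for all $\Delta\ne4,5$. The remaining cases were settled by Sly and Sun and by Galanis, \v{S}tefankovi\v{c} and Vigoda. We give a short proof for all $\Delta$ and $\lambda$ in this range, starting from the hardness of approximating Max-Cut. It needs no second moment, small subgraph conditioning, local weak convergence or analysis of Gibbs measures on trees. The gadgets are random lifts of a ladder, coupled weakly through long paths. With weak coupling, a first moment bound and an elementary entropy bound determine the partition function accurately enough. The threshold enters through a single second derivative.
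\end{abstract}

\section{Introduction}

Let $\I(G)$ be the set of independent sets of a graph $G$. The hard-core model with activity $\lambda>0$ gives $\sigma\in\I(G)$ the weight $\wt(\sigma)=\lambda^{|\sigma|}$. Its partition function and Gibbs distribution are
\[
Z_G(\lambda)=\sum_{\sigma\in\I(G)}\wt(\sigma),\qquad \mu(\sigma)=\wt(\sigma)/Z_G(\lambda).
\]
On the infinite $\Delta$-regular tree, the model has a unique Gibbs measure exactly when $\lambda$ is at most $\lambda_c(\Tree_\Delta):=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$ \cite{Kelly}.

Below this threshold, Weitz \cite{Weitz} approximates $Z_G(\lambda)$ in polynomial time on graphs of maximum degree $\Delta$. Building on Dyer et al.\ \cite{DFJ} and Mossel et al.\ \cite{MWW}, Sly \cite{Sly} proved hardness in a small interval above it. Galanis et al.\ \cite[Theorem 1]{GGSVY} extended this to every $\lambda>\lambda_c(\Tree_\Delta)$ for $\Delta=3$ and $\Delta\geq6$, and to part of that range for $\Delta=4,5$. The full range is due to Sly and Sun \cite{SS} and to Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV16}. We give a new proof of the following statement, which contains every case of \cite[Theorem 1]{GGSVY}.

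\begin{theorem}\label{thm:main}
Let $\Delta\ge3$ and $\lambda>\lambda_c(\Tree_\Delta)$. Unless NP$=$RP, there is no FPRAS for $Z_G(\lambda)$ on graphs of maximum degree at most $\Delta$. In fact there is $c>0$ such that, unless NP$=$RP, no polynomial-time randomized algorithm approximates $Z_G(\lambda)$ within a factor $e^{cn}$, with probability at least $3/4$, on all such graphs with $n$ vertices.
\end{theorem}

The earlier proofs encode Max-Cut with bipartite gadgets that have two phases. Most of their work goes into showing that the terminals of a gadget are nearly independent given its phase. In \cite{Sly,GGSVY,GSV16} this takes a second moment calculation, small subgraph conditioning and a non-reconstruction estimate. Matrix norms shorten the second moment calculation \cite{GSV15}, but small subgraph conditioning remains. Sly and Sun avoid moments. They compute the free energy of locally tree-like graphs by interpolation, identify the local weak limit of the Gibbs distribution, and separate the phases using expansion. Ju et al.\ \cite{JLY} recently refined the gadget method to let $\lambda$ approach the threshold as $n$ grows.

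Our proof never determines the Gibbs distribution of a gadget. We join gadgets by long paths, so that terminals interact with a small strength $\eta$. Up to an error $O(\eta^2)$ per path, only the marginals of single terminals then matter. Both a first moment upper bound and an entropy lower bound can keep track of these marginals, and the two bounds have the same exponent, the Bethe function. We do not even have to find the maximizers of this function or show that there are only two. It is enough that they are asymmetric.

Several ingredients are known, although we prove them all here.
\begin{itemize}
\item The Bethe lower bound for bipartite graphs is due to Ruozzi \cite{Ruozzi}. Our proof adapts the edge-by-edge induction of Straszak and Vishnoi \cite{StV}, which builds on Gurvits \cite{Gurvits}, and uses the standard maximum-entropy duality (see \cite{SiV}). Galanis and \v{S}tefankovi\v{c} \cite{GS26} apply Ruozzi's bound to the hard-core model on regular bipartite graphs, in work on sampling.
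\item That the first moment over random lifts is given by the Bethe function is due to Vontobel \cite{Vontobel}. Lemma~\ref{lem:phi} goes back to \cite{DFJ,MWW}.
\item Encoding a cut by phases is the scheme of \cite{DFJ,Sly}. The closest reduction to ours is that of Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV26} for dense Ising models. They also give up conditional independence and optimize over the biases of all gadgets at once, in a setting where the edge weights can be chosen freely.
\end{itemize}
To our knowledge, the ladder gadget and the coupling by paths of two lengths are new. They make such a direct argument possible with bounded degree and a fixed activity.

The same lemmas quickly give the bimodality behind the torpid mixing results of \cite[Theorems 2 and 3]{GGSVY}, in the whole non-uniqueness region. Let $\G(n,\Delta)$ be the union of $\Delta$ independent uniform perfect matchings between two $n$-sets $V_1,V_2$. Let $\I_i^\delta$ consist of the independent sets $\sigma$ with $|\sigma\cap V_i|>|\sigma\cap V_{3-i}|+\delta n$, and let $\I_0^\delta$ consist of those in neither $\I_1^\delta$ nor $\I_2^\delta$.

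\begin{theorem}\label{thm:bimodal}
Let $\Delta\ge3$ and $\lambda>\lambda_c(\Tree_\Delta)$. There are $a>1$ and $\delta>0$ such that $G\sim\G(n,\Delta)$ asymptotically almost surely satisfies $\mu(\I_0^\delta)\le a^{-n}\min\{\mu(\I_1^\delta),\mu(\I_2^\delta)\}$.
\end{theorem}

Section~\ref{sec:overview} states the lemmas and derives both theorems from them. Section~\ref{sec:analysis} proves the lemmas on maximizers of the Bethe function, and Section~\ref{sec:remaining} proves the two bounds on the partition function.

\section{Overview}\label{sec:overview}

Fix $\Delta\geq3$ and $\lambda>\lambda_c(\Tree_\Delta)$. Auxiliary graphs may have parallel edges, which are counted with multiplicity in degrees and sums. They may also have an activity $\lambda_v>0$ at each vertex, in which case $\wt(\sigma)=\prod_{v\in\sigma}\lambda_v$. We write $\sigma(v)\in\{0,1\}$ for the indicator of $v\in\sigma$.

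\subsection{The Bethe Function}

Let $h(t)=-t\ln t$, with $h(0)=0$, and put
\begin{gather*}
H(a)=h(a)+h(1-a),\qquad H(a,b)=h(a)+h(b)+h(1-a-b),\\
I(a,b)=H(a)+H(b)-H(a,b)=h(1-a)+h(1-b)-h(1-a-b).
\end{gather*}
For a graph $B$, let $\R_B$ be the set of $x\in[0,1]^{V(B)}$ with $x_u+x_v\le1$ on every edge $uv$. A point is \emph{interior} if all these constraints are strict. The Bethe entropy and the Bethe function are the continuous functions on $\R_B$ given by
\[
S_B(x)=\sum_{v}H(x_v)-\sum_{uv\in E(B)}I(x_u,x_v),\qquad F_B(x)=S_B(x)+\sum_v x_v\ln\lambda_v .
\]

\subsection{Two Bounds on the Partition Function}

The lower bound holds for every bipartite graph. Here $\Ent$ is Shannon entropy.

\begin{lemma}\label{lem:lower}
Let $G$ be bipartite, with arbitrary positive activities, and let $x\in\R_G$ be interior.
\begin{enumerate}
\item $Z_G\ge e^{F_G(x)}$.
\item Some distribution $\nu$ on $\I(G)$ has $\E_\nu\sigma(v)=x_v$ for all $v$ and $\Ent(\nu)+\E_\nu\ln\wt(\sigma)\ge F_G(x)$.
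\end{enumerate}
\end{lemma}

The upper bound concerns the \emph{random $N$-lift} $G$ of a graph $B$. Each vertex $v$ is replaced by a \emph{fiber} of $N$ vertices of activity $\lambda_v$. Each edge is replaced by an independent uniform perfect matching between the two fibers. If we extend $x\in\R_B$ to be constant on fibers, then $F_G(x)=NF_B(x)$. A set $\sigma\subseteq V(G)$ has \emph{profile} $x$ if it contains $x_vN$ vertices of the fiber of $v$, for every $v$. Let $\pi_x$ be the product measure that includes each vertex in the fiber of $v$ with probability $x_v$.

\begin{lemma}\label{lem:upper}
Let $G$ be the random $N$-lift of $B$, and let $\sigma$ have profile $x$. If $x\notin\R_B$, then $\sigma$ is never independent. Otherwise
\[
\wt(\sigma)\Pr[\sigma\in\I(G)]\le(N+1)^{2|E(B)|}\,e^{NF_B(x)}\,\pi_x(\sigma).
\]
\end{lemma}

\subsection{The Gadget}

For two vertices of activity $\lambda$ joined by $\Delta$ parallel edges, the Bethe function is
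\[
\Phi(a,b)=(a+b)\ln\lambda+H(a)+H(b)-\Delta I(a,b).
\]
Let $\Phi^*$ be its maximum. The next lemma is the only place where we use $\lambda>\lambda_c(\Tree_\Delta)$.

\begin{lemma}\label{lem:phi}
Every maximizer $(a,b)$ of $\Phi$ is interior and has $a\ne b$.
\end{lemma}

Lifts of this two-vertex graph are $\Delta$-regular, so nothing can be attached to them. We use a ladder instead. Let $\rho>1$ solve $\rho(\rho-1)=\lambda$. The \emph{ladder} $B_m$ has vertices $u_1,\dots,u_m$ and $u_1',\dots,u_m'$. It has $\Delta-2$ parallel edges $u_iu_i'$ for each $i\le m$, and the edges $u_iu'_{i+1}$ and $u'_iu_{i+1}$ for each $i<m$. It is bipartite and has at most $\Delta m$ edges. For $m\ge2$, the four end vertices have degree $\Delta-1$ and the others have degree $\Delta$. We give $u_1$ and $u_1'$ activity $\lambda/\rho$, to account for paths attached later. All other vertices have activity $\lambda$.

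\begin{lemma}\label{lem:ladder}
There is $m\geq2$ such that every maximizer $x$ of $F_{B_m}$ is interior and has $x_{u_1}\ne x_{u_1'}$.
\end{lemma}

\subsection{Proofs of the Theorems}

We reduce from gap Max-Cut, as do \cite{SS,GSV15}. By \cite{PY,ALMSS}, there is $\eps_0\in(0,1)$ for which the following is NP-hard: given a graph $\Gamma=(V,E)$ and an integer $b$, distinguish $\MC(\Gamma)\ge b$ from $\MC(\Gamma)\le b-\eps_0|E|$. We may assume that $E\neq\emptyset$ and that $\Gamma$ has no isolated vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Paths.} Put $\theta=1-1/\rho\in(0,1)$. Let $g$ be the affine function with $g(0)=-\theta$ and $g(1)=1$, so $|g|\le1$ on $[0,1]$. The partition function $z_j$ of a path on $j$ vertices satisfies $z_0=1$, $z_1=1+\lambda$ and $z_j=z_{j-1}+\lambda z_{j-2}$. The characteristic roots are $\rho$ and $-\theta\rho$, and
\[
z_j=A_j\bigl(1-(-\theta)^{j+2}\bigr),\qquad\text{where }A_j=\rho^{j+2}/(2\rho-1).
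\]
Consider a path with $j\ge2$ internal vertices whose ends are in states $a,b\in\{0,1\}$. Since $g(a)=(-\theta)^{1-a}$, summing over the internal vertices gives the weight
\begin{equation}\label{eq:path}
z_{j-a-b}=A_j\,\rho^{-a-b}\bigl(1-(-\theta)^j g(a)g(b)\bigr).
\end{equation}

\medskip\noindent\emph{Constants.} Take $m$ from Lemma~\ref{lem:ladder}. Write $B=B_m$, $F=F_B$, $F^*=\max F$ and
\[
d(x)=g(x_{u_1})-g(x_{u_1'})\in[-2,2].
\]
Let $M$ be the largest value of $|d|$ at a maximizer of $F$. By Lemma~\ref{lem:ladder}, $M>0$. Exchanging $u_i$ with $u_i'$ for all $i$ preserves $F$ and negates $d$. So there are interior maximizers $x^+,x^-$ with $d(x^\pm)=\pm M$.

Set $\eps=\eps_0M^2/12\le1/3$, and let $\bar d(x)$ be the point of $[-M,M]$ nearest to $d(x)$. The compact set where $|d-\bar d|\ge\eps$ contains no maximizer. Hence we can choose an even $\ell\ge2$ so large that $\eta:=\theta^\ell$ satisfies $\eta\le\eps\theta$, and $F^*-F\ge4\eta$ on that set. As $|d-\bar d|\le2$, it follows that
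\begin{equation}\label{eq:clip}
2\eta\,|d(x)-\bar d(x)|\le2\eta\eps+F^*-F(x)\qquad\text{for all }x\in\R_B .
\end{equation}
Finally, choose an integer $k$ so large that $\omega:=k\theta\eta$ satisfies
\begin{equation}\label{eq:k}
\eps\omega\ge4+4m(\Delta+1)\ln(2k+1),
\end{equation}
and put $k'=\lfloor\theta k\rfloor$. All these constants depend only on $\Delta$ and $\lambda$.

\medskip\noindent\emph{The graph.} For each $v\in V$, take an independent random $N_v$-lift $G_v$ of $B$, where $N_v=(k+k')\deg_\Gamma(v)$. Let $U_v$ and $U_v'$ be the fibers of $u_1$ and $u_1'$, and call their vertices \emph{terminals}. For each edge $vw\in E$, add
\begin{itemize}
\item $k'$ paths from $U_v$ to $U_w$ and $k'$ from $U_v'$ to $U_w'$, each with $\ell$ new internal vertices;
\item $k$ paths from $U_v$ to $U_w'$ and $k$ from $U_v'$ to $U_w$, each with $\ell+1$ new internal vertices.
\end{itemize}
Choose the ends in a fixed way, independently of the matchings, so that each terminal is used exactly once. Merging parallel edges gives a simple graph $G$ of maximum degree at most $\Delta$. It has $n=C_1|E|$ vertices, for a constant $C_1$.

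For a path $P$ with ends $s_P,t_P$, let $J_P=\eta$ if it has $\ell$ internal vertices, and $J_P=-\theta\eta$ if it has $\ell+1$. By \eqref{eq:path}, $Z_G(\lambda)=(A_\ell^{2k'}A_{\ell+1}^{2k})^{|E|}\,Z'$, where
\begin{equation}\label{eq:Zprime}
Z'=\sum_{\sigma=(\sigma_v),\ \sigma_v\in\I(G_v)}\ \prod_{v\in V}\wt(\sigma_v)\prod_P\Bigl(1-J_P\,g(\sigma(s_P))\,g(\sigma(t_P))\Bigr).
\end{equation}
Here $\wt$ uses the activities of the ladder, because each terminal receives one factor $\rho^{-1}$ when it is occupied.

For $\x=(x^v)_{v\in V}\in\R_B^V$, write $\x(s)=x^v_{u_1}$ if $s\in U_v$, and $\x(s)=x^v_{u'_1}$ if $s\in U_v'$. We compare $\ln Z'$ with
\[
\Psi(\x)=\sum_{v\in V}N_vF(x^v)-\sum_PJ_P\,g(\x(s_P))\,g(\x(t_P)).
\]

\medskip\noindent\emph{Lower bound.} Suppose every $x^v$ is interior. Let $\nu_v$ be given by Part 2 of Lemma~\ref{lem:lower} for $G_v$ and $x^v$, and let $\nu$ be the product of the $\nu_v$. By Jensen's inequality, $\ln Z'$ is at least $\Ent(\nu)$ plus the $\nu$-expectation of the logarithm of the summand in \eqref{eq:Zprime}.

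The two ends of a path lie in different gadgets, so they are independent under $\nu$. Since $g$ is affine and $\ln(1-t)\ge-t-t^2$ for $|t|\le1/2$, the path $P$ contributes at least $-J_P\,g(\x(s_P))g(\x(t_P))-\eta^2$. There are at most $4k|E|$ paths, and $k\eta^2\le\eps\omega$. So, for every outcome of the matchings,
\begin{equation}\label{eq:lower}
\ln Z'\ge\Psi(\x)-4\eps\omega|E| .
\end{equation}

\medskip\noindent\emph{Upper bound.} Take the expectation of \eqref{eq:Zprime}, group the terms by their profiles $\x$, and apply Lemma~\ref{lem:upper} to each $G_v$. The path factors are positive, so for each $\x$ we may then extend the sum to all $\sigma$. This produces the expectation of the path factors under $\prod_v\pi_{x^v}$. The ends of the paths are distinct vertices, so this expectation equals
\[
\prod_P\Bigl(1-J_P\,g(\x(s_P))g(\x(t_P))\Bigr)\le\exp\Bigl(-\sum_PJ_P\,g(\x(s_P))g(\x(t_P))\Bigr).
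\]
Each $G_v$ has at most $(N_v+1)^{2m}$ profiles, and $N_v+1\le(2k+1)^{\deg_\Gamma(v)}$. Therefore
\begin{equation}\label{eq:upper}
\E Z'\le e^{\max\Psi}\prod_v(N_v+1)^{2m+2\Delta m}\le e^{\max\Psi}\,(2k+1)^{4m(\Delta+1)|E|}.
\end{equation}

\medskip\noindent\emph{Maximizing $\Psi$.} Put $a_v=g(x^v_{u_1})$ and $b_v=g(x^v_{u_1'})$. The paths of the edge $vw$ contribute
\[
-k'\eta\,(a_va_w+b_vb_w)+k\theta\eta\,(a_vb_w+b_va_w)=-\omega\,d(x^v)d(x^w)+r_{vw}
\]
to $\Psi$, where $|r_{vw}|\le2\eta(k\theta-k')\le1$. This is the purpose of the two path lengths: only the differences $d(x^v)=a_v-b_v$ survive. Thus
\begin{equation}\label{eq:psi}
\Psi(\x)=\sum_{vw\in E}\Bigl[(k+k')\bigl(F(x^v)+F(x^w)\bigr)-\omega\,d(x^v)d(x^w)+r_{vw}\Bigr].
\end{equation}
Define
\[
T=2(k+k')F^*|E|+\omega M^2\bigl(2\MC(\Gamma)-|E|\bigr).
\]
Taking $x^v=x^+$ on one side of a maximum cut and $x^v=x^-$ on the other gives a point with interior components and $\Psi\ge T-|E|$.

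For arbitrary $\x$, abbreviate $d_v=d(x^v)$ and $\bar d_v=\bar d(x^v)$. Then
\[
-d_vd_w\le-\bar d_v\bar d_w+2|d_v-\bar d_v|+2|d_w-\bar d_w|,
\]
and multiplying \eqref{eq:clip} by $k\theta$ gives $2\omega|d_v-\bar d_v|\le2\eps\omega+(k+k')(F^*-F(x^v))$. So the bracket in \eqref{eq:psi} is at most $2(k+k')F^*-\omega\bar d_v\bar d_w+4\eps\omega+1$. The sum $-\sum_{vw\in E}\bar d_v\bar d_w$ is affine in each $\bar d_v\in[-M,M]$. Its maximum is therefore attained on $\{\pm M\}^V$, and equals $M^2(2\MC(\Gamma)-|E|)$. Hence $\max\Psi\le T+(4\eps\omega+1)|E|$.

\medskip\noindent\emph{Conclusion.} By Markov's inequality, $Z'\le10\,\E Z'$ with probability at least $9/10$. On this event, \eqref{eq:k}, \eqref{eq:lower}, \eqref{eq:upper} and the two bounds on $\Psi$ give $|\ln Z'-T|\le5\eps\omega|E|$. That is, for a constant $C_2$,
\[
\bigl|\ln Z_G(\lambda)-C_2|E|-2\omega M^2\MC(\Gamma)\bigr|\le5\eps\omega|E| .
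\]
Let $c=\eps\omega/C_1$. If $\hat Z$ is within a factor $e^{cn}$ of $Z_G(\lambda)$, then $(\ln\hat Z-C_2|E|)/(2\omega M^2)$ differs from $\MC(\Gamma)$ by at most $3\eps|E|/M^2=\eps_0|E|/4$. The error stays below $\eps_0|E|/2$ when we replace the real constants by good enough fixed rationals. In particular, $\lambda$ need not be computable.

An algorithm as in the theorem would therefore decide gap Max-Cut with probability at least $3/4-1/10>1/2$. This gives NP$\subseteq$BPP, which implies NP$=$RP \cite{Ko}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bimodal}]
The graph $G$ is the random $n$-lift of the two-vertex graph that defines $\Phi$. By Lemma~\ref{lem:phi}, $\Phi$ has an interior maximizer $(p,q)$ with $p>q$. By the same lemma and compactness, there are $s>0$ and $\delta\in(0,p-q)$ such that $\Phi(a,b)\le\Phi^*-2s$ whenever $|a-b|\le\delta$. Lemma~\ref{lem:upper} and Markov's inequality show that, asymptotically almost surely,
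\[
Z_G(\lambda)\le e^{n\Phi^*+o(n)}\qquad\text{and}\qquad\wt(\I_0^\delta)\le e^{n(\Phi^*-2s)+o(n)}.
\]
Part 1 of Lemma~\ref{lem:lower}, with activity $\lambda e^{s}$ on $V_1$ and $\lambda e^{-s}$ on $V_2$, gives
\[
\sum_{\sigma\in\I(G)}\wt(\sigma)\,e^{s(|\sigma\cap V_1|-|\sigma\cap V_2|)}\ge e^{n(\Phi^*+s(p-q))}.
\]
The sets outside $\I_1^\delta$ contribute at most $e^{s\delta n}Z_G(\lambda)$, which is exponentially smaller than the right side. Hence $e^{sn}\wt(\I_1^\delta)\ge e^{n\Phi^*}$ for large $n$. The same holds for $\I_2^\delta$, so we may take $a=e^{s/2}$.
\end{proof}

\section{Analysis of the Bethe Function}\label{sec:analysis}

In this section we prove Lemmas~\ref{lem:phi} and~\ref{lem:ladder}. We use the identities
\begin{gather}
S_B(x)=\sum_v\bigl[h(x_v)-(\deg v-1)\,h(1-x_v)\bigr]+\sum_{uv\in E(B)}h(1-x_u-x_v),\label{eq:S}\\
\partial_1I(a,b)=\ln\frac{1-a}{1-a-b}.\label{eq:dI}
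\end{gather}

\subsection{Ruling Out the Boundary}

\begin{lemma}\label{lem:interior}
If $B$ has maximum degree at most $\Delta$, then every maximizer of $F_B$ is interior.
\end{lemma}

\begin{proof}
Let $x$ be a boundary point, let $\kappa=1/(2\Delta)$, and move to $(1-t)x+t(\kappa,\dots,\kappa)$ for small $t>0$. A term $h(\cdot)$ in \eqref{eq:S} changes by $O(t)$ unless its argument vanishes at $x$. So $F_B$ changes by $Kt\ln(1/t)+O(t)$, where
\[
K=\kappa\,\#\{v:x_v=0\}+(1-2\kappa)\,\#\{uv:x_u+x_v=1\}-(1-\kappa)\sum_{v:\,x_v=1}(\deg v-1).
\]
If $x_v=1$, then all edges at $v$ are counted in the middle term, and no edge has two such ends. The net contribution of $v$ and its edges is $1-\kappa(\deg v+1)>0$. All other contributions are positive, and there is at least one contribution because $x$ is on the boundary. Hence $K>0$, and $x$ is not a maximizer.
\end{proof}

\subsection{Where the Threshold Enters}

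\begin{proof}[Proof of Lemma~\ref{lem:phi}]
Maximizers are interior by Lemma~\ref{lem:interior}. Suppose $(p,p)$ is one, and put $r=p/(1-p)\in(0,1)$. By \eqref{eq:dI}, the equation $\partial_1\Phi(p,p)=0$ reads $\lambda=r/(1-r)^\Delta$. By \eqref{eq:S} and $h''(t)=-1/t$,
\[
0\ge\frac{d^2}{dt^2}\Phi(p+t,p-t)\Big|_{t=0}=2\Bigl(\frac{\Delta-1}{1-p}-\frac1p\Bigr),
\]
so $r\le1/(\Delta-1)$. As $r/(1-r)^\Delta$ is increasing, we get $\lambda\le(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$, a contradiction.
\end{proof}

\subsection{Carrying the Asymmetry to the Terminals}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Let $x$ maximize $F=F_{B_m}$, and write $\alpha_i=x_{u_i}$ and $\beta_i=x_{u_i'}$. By Lemma~\ref{lem:interior}, $x$ is interior, so $\nabla F(x)=0$. Suppose that $\alpha_1=\beta_1$.

We first show that $\alpha_i=\beta_i$ for all $i$. Assume this holds up to some index $i<m$, and subtract the equation $\partial F/\partial\beta_i=0$ from $\partial F/\partial\alpha_i=0$. Everything cancels except the terms of the two edges to level $i+1$, leaving
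\[
\partial_1I(\alpha_i,\beta_{i+1})=\partial_1I(\alpha_i,\alpha_{i+1}).
\]
By \eqref{eq:dI}, $\partial_1I$ is strictly increasing in its second argument. So $\alpha_{i+1}=\beta_{i+1}$.

Next we show that such a point cannot be a maximizer when $m$ is large. All but four vertices of $B_m$ have degree $\Delta$ and activity $\lambda$. Hence there is a constant $C$, independent of $m$, such that
\[
\Bigl|F(y)-\frac1\Delta\sum_{uv\in E(B_m)}\Phi(y_u,y_v)\Bigr|\le C\qquad\text{for all }y\in\R_{B_m}.
\]
Let $(p,q)$ maximize $\Phi$. Assigning $p$ to every $u_i$ and $q$ to every $u'_i$ makes each term of the sum equal to $\Phi^*$. At $x$ each term is at most $\Phi^*$, and the $(\Delta-2)m$ edges $u_iu_i'$ each lose at least $\gamma:=\Phi^*-\max_a\Phi(a,a)$. By Lemma~\ref{lem:phi}, $\gamma>0$. This contradicts the maximality of $x$ once $(\Delta-2)m\gamma/\Delta>2C$.
\end{proof}

\section{Proofs of the Two Bounds}\label{sec:remaining}

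\subsection{Proof of Lemma~\ref{lem:lower}}

Part 1 says that $Z_G/\prod_v\lambda_v^{x_v}\ge e^{S_G(x)}$ for all positive activities. We prove this by induction on the number of edges. With no edges it follows from the weighted AM--GM inequality $1+\lambda_v\ge\lambda_v^{x_v}e^{H(x_v)}$.

Otherwise let $G'$ be $G$ with one edge $uv$ removed, and put $\alpha=x_u$ and $\beta=x_v$. Fix all other activities, and regard those of $u$ and $v$ as variables $y$ and $z$. Then
\[
Z_{G'}(y,z)=a_0+a_1y+a_2z+a_3yz,\qquad Z_G(y,z)=a_0+a_1y+a_2z,
\]
with $a_0,a_1,a_2>0$ and $a_3\geq0$.

We claim that $a_0a_3\le a_1a_2$. This is a case of the FKG inequality, with the following standard switching proof. The left side is the total weight of pairs $\sigma,\tau\in\I(G')$ with $u,v\notin\sigma$ and $u,v\in\tau$. Let $D$ be the component of $u$ in the subgraph of $G'$ induced by $\sigma\triangle\tau$. A path in $D$ alternates between $\tau$ and $\sigma$, so every vertex of $D\cap\tau$ lies on the same side of the bipartition as $u$. Hence $v\notin D$. Exchanging $\sigma$ and $\tau$ on $D$ gives a pair of independent sets counted by $a_1a_2$, with the same weight. The exchange preserves $\sigma\triangle\tau$, so it can be undone, and the claim follows.

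Let $K=a_0^{1-\alpha-\beta}a_1^\alpha a_2^\beta$. For all $y,z>0$, the weighted AM--GM inequality gives
\[
\frac{Z_G(y,z)}{y^\alpha z^\beta}\ge Ke^{H(\alpha,\beta)}.
\]
Define $y_0,z_0$ by $a_1y_0/a_0=\alpha/(1-\alpha)$ and $a_2z_0/a_0=\beta/(1-\beta)$. By the claim,
\[
\frac{Z_{G'}(y_0,z_0)}{y_0^\alpha z_0^\beta}\le\frac{a_0(1+a_1y_0/a_0)(1+a_2z_0/a_0)}{y_0^\alpha z_0^\beta}=Ke^{H(\alpha)+H(\beta)}.
\]
So the ratio for $G$ at $(y,z)$ is at least $e^{-I(\alpha,\beta)}$ times the ratio for $G'$ at $(y_0,z_0)$. Since $S_G(x)=S_{G'}(x)-I(\alpha,\beta)$, the induction hypothesis proves Part 1.

For Part 2 and $t\in\mathbb{R}^{V(G)}$, let $Z(t)$ be the partition function of $G$ with activities $e^{t_v}$, and put $f(t)=\ln Z(t)-\langle t,x\rangle$. Choose $\delta>0$ so that every point within $\ell_\infty$-distance $\delta$ of $x$ is interior. Part 1 at the point $x+\delta\operatorname{sign}(t)$ gives $f(t)\ge\delta\|t\|_1+\min S_G$. So $f$ attains its minimum at some $t$.

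Let $\nu$ be the Gibbs distribution with these activities $e^{t_v}$. The equation $\nabla f(t)=0$ says that $\E_\nu\sigma(v)=x_v$ for all $v$. Consequently $\Ent(\nu)=\ln Z(t)-\langle t,x\rangle$, which is at least $S_G(x)$ by Part 1. Adding $\E_\nu\ln\wt(\sigma)=\sum_vx_v\ln\lambda_v$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:upper}}

Consider an edge $uv$ of $B$, and put $a=x_u$ and $b=x_v$. If $a+b>1$, the corresponding matching must join two vertices of $\sigma$. Otherwise the probability that it does not is
\[
\frac{\binom{(1-b)N}{aN}}{\binom{N}{aN}}=\frac{\binom{N}{aN,\ bN,\ (1-a-b)N}}{\binom N{aN}\binom N{bN}}\le(N+1)^2e^{-NI(a,b)}.
\]
Here we used the standard estimates $\binom N{aN}\ge e^{NH(a)}/(N+1)$ and $\binom{N}{aN,\,bN,\,(1-a-b)N}\le e^{NH(a,b)}$. The matchings are independent, so these probabilities multiply. The lemma follows because $\wt(\sigma)=\exp(N\sum_vx_v\ln\lambda_v)$ and $\pi_x(\sigma)=\exp(-N\sum_vH(x_v))$. \qed

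\end{document}
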